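\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ed}[1]{\overset{#1}{\longrightarrow}}

\begin{document}

\title{Yang--Baxter maps from integrable lattice equations without symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Every three-dimensionally consistent $\ell$-field system on quad-graphs is shown to be equivalent to an explicit unitary Yang--Baxter map with $2\ell$ components. Neither a symmetry group nor the tetrahedron property is needed. This answers a question of Papageorgiou and Tongas. For systems solvable at every vertex, $2\ell$ is the least number of components of a map from which the fields are recovered locally, and no such map is quadrirational. We also prove that $Q2$, $Q3_{\delta\neq0}$ and $Q4$ have no reduction to scalar edge variables.
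\end{abstract}

\section{Introduction}

Set-theoretic solutions of the Yang--Baxter (YB) equation, proposed as a subject by Drinfeld \cite{D} and named YB maps by Veselov \cite{V}, are one of two standard models of discrete integrability in two dimensions. Their variables live on the edges of a lattice. The other model, with fields on the vertices, consists of the three-dimensionally consistent equations on quad-graphs \cite{N,BS,ABS1}. This paper concerns the passage from the second model to the first.

A family of birational maps $R(\alpha,\beta):(x,y)\mapsto(p,q)$ of $Y\times Y$ is a YB map if
\begin{equation}
R^{(2,3)}(\beta,\gamma)\,R^{(1,3)}(\alpha,\gamma)\,R^{(1,2)}(\alpha,\beta)=
R^{(1,2)}(\alpha,\beta)\,R^{(1,3)}(\alpha,\gamma)\,R^{(2,3)}(\beta,\gamma)
\label{eq:YB}
\end{equation}
on $Y\times Y\times Y$, where the superscripts indicate the factors acted upon. Equivalently, the maps $\check R(\alpha,\beta):(x,y)\mapsto(q,p)$, accompanied by the exchange of the two parameters, satisfy the braid relation. The map is \emph{unitary} if $\check R(\beta,\alpha)\check R(\alpha,\beta)={\rm id}$. It is \emph{quadrirational} \cite{ABS2} if $p(\cdot,y)$ and $q(x,\cdot)$ are birational for generic $x,y$. We call $\dim Y$ its number of components.

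Papageorgiou, Tongas and Veselov \cite{PTV} obtained YB maps from consistent equations by taking invariants of a symmetry group as edge variables. For two fields, Papageorgiou and Tongas proved that consistency together with a two-parameter symmetry group yields a YB map \cite[Proposition 4.1]{PT1}. They asked how an equation which lacks a suitable group can be put in YB form.

Several partial answers have been given since. In \cite{PT2} the same authors extended their proposition to $\ell$ fields and groups with $\ell$-dimensional orbits. They also treated, without symmetries, two-field systems of the special shape found by Adler and Yamilov \cite{AY}, and they lifted the scalar equations of the Adler--Bobenko--Suris (ABS) list \cite{ABS1} to systems of that shape. Their lift requires the tetrahedron property, as we shall see. Quadrirational two-component maps, which return the ABS equations under a constraint, were found by Kassotakis, Nieszporski, Papageorgiou and Tongas \cite{KNPT}. Kels \cite{K} derived two-component maps from star-triangle relations. For a general consistent system, Shibukawa's construction \cite{S} gives a \emph{dynamical} YB map, and Kouloukas and Papageorgiou \cite{KP} removed the dynamical parameter under symmetry conditions. Thus each of these routes to relation \eqref{eq:YB} uses some structure beyond consistency.

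Here we show that consistency alone is enough, for any number of fields (Theorem \ref{thm:main}). We insert an auxiliary edge with a fixed parameter between consecutive edges of a path, and we exchange the original edges across it. The device has several relatives. Extra lattice directions were used in \cite{PTV} to handle large symmetry groups. Quantum $R$-operators were built from elementary permutations of parameters in \cite{DKK}. The braids which occur below are band generators in the sense of \cite{BKL}. For linear representations of braid groups, the analogous question is the localization problem, on which see the recent paper \cite{G}. Our claims concern maps only.

Section \ref{sec2} fixes the setting. The YB map is constructed in section \ref{sec3} and illustrated in section \ref{sec4}. Section \ref{sec5} gives a variant which reproduces the original equation on an invariant subvariety. In section \ref{sec6} we show that the number of components cannot be lowered, and that quadrirationality cannot be attained, as long as the fields are to be recovered locally. In section \ref{sec7} we show that the conclusion of the symmetry method, a reduction to $\ell$ edge variables, can fail when there is no symmetry. Section \ref{sec8} lists what remains open.

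\section{Consistency and deformations of paths}
\label{sec2}

The fields take values in $X=\C^\ell$; any irreducible variety of dimension $\ell$ would do. Identities are identities of rational maps. A collection of field values is \emph{generic} if their components, taken in some extension field of $\C$, are algebraically independent over $\C$.

Let $\cP$ be a set of lattice parameters. We write the system on a plaquette as
\begin{equation}
f_{(2)}=\mu_{\beta_1\beta_2}\big(f,f_{(1)},f_{(1,2)}\big),\qquad \beta_1\neq\beta_2,
\label{eq:sys}
\end{equation}
where the $\mu_{\alpha\beta}:X^3\to X$ are rational and the subscript $(i)$ is the unit shift in the direction with parameter $\beta_i$. Consider a path
\[
f_0\ed{\alpha_1}f_1\ed{\alpha_2}\cdots\ed{\alpha_N}f_N ,
\]
and call $(\alpha_1,\dots,\alpha_N)$ its word. The flip $\B_j$ replaces $f_j$ by $\mu_{\alpha_j\alpha_{j+1}}(f_{j-1},f_j,f_{j+1})$ and exchanges $\alpha_j$ with $\alpha_{j+1}$. Clearly $\B_i\B_j=\B_j\B_i$ for $|i-j|>1$. As in \cite{AY} and \cite[section 3]{PT1}, the system is \emph{consistent} if
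\begin{equation}
\B_j^2={\rm id},\qquad \B_j\B_{j+1}\B_j=\B_{j+1}\B_j\B_{j+1}
\label{eq:cox}
\end{equation}
whenever the parameters involved are distinct. In particular the flips are birational.

Two consecutive edges with the same parameter form a straight segment, and we put $\mu_{\alpha\alpha}(a,b,c)=b$. Relations \eqref{eq:cox} then hold for all words. Indeed, on $(\alpha,\alpha,\beta)$ and $(\beta,\alpha,\alpha)$ both sides of the braid relation consist of the two flips which carry $\beta$ to the other end. On $(\alpha,\beta,\alpha)$ and $(\alpha,\alpha,\alpha)$ both sides are the identity. Hence the symmetric group $S_N$ acts birationally on paths with $N$ edges, the transposition $(j\ j{+}1)$ acting as $\B_j$. In the same way a unitary YB map, with $\check R(\alpha,\alpha)={\rm id}$, gives an action of $S_N$ on paths whose edges carry points of $Y$. We write $\check R_j$ for $\check R$ acting on the edges $j$ and $j+1$.

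Now assign distinct parameters to the directions of $\Z^m$. A solution of \eqref{eq:sys} on $\Z^m$ is called generic if its values along every monotone path are generic. A solution of the \emph{lattice system of $R$} is an assignment of points of $Y$ to the edges such that $\check R$ relates the two monotone paths around each plaquette. Genericity is defined in the same way. A \emph{Cauchy path} is a doubly infinite monotone path along which every coordinate runs from $-\infty$ to $+\infty$. We need the following standard fact, cf.\ \cite{AV}.

\begin{prop}\label{prop:cauchy}
For a consistent system, and likewise for the lattice system of a unitary YB map, generic data on a Cauchy path extend to a unique generic solution on $\Z^m$. Each value is a rational function of finitely many of the data.
\end{prop}

\begin{proof}
The boxes spanned by two vertices of the path exhaust $\Z^m$, so it suffices to treat one box. The monotone paths between its extreme corners correspond to the rearrangements of one word. All of them are reached by flips, which gives uniqueness.

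The stabilizer of a word acts trivially on the data. For a word in which equal letters are adjacent, it is generated by flips with equal parameters, and the general case follows by conjugation. So every monotone path between the corners receives well-defined generic data. Two such paths through a common vertex, or a common edge, are connected by flips which do not move that vertex or edge. The data therefore fit together to a solution.
\end{proof}

Some later statements use one more property. The system is \emph{solvable at every vertex} if each of the four values on a generic plaquette is a rational function of the other three. Any three of them are then generic, by a count of transcendence degrees. Irreducible scalar equations of degree one in each of the four values have this property. It is not assumed in the next section.

\section{Auxiliary edges and Yang--Baxter variables}
\label{sec3}

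Without invariants, the natural variable of an edge is the pair of values at its ends. The difficulty is that consecutive edges share a vertex, so their variables are not independent. We separate them. Fix $\lambda\in\cP$, put $Y=X\times X$, and read two arbitrary points $x=(x^1,x^2)$ and $y=(y^1,y^2)$ of $Y$ as the path
\begin{equation}
x^1\ed{\alpha}x^2\ed{\lambda}y^1\ed{\beta}y^2 .
\label{eq:in}
\end{equation}
The transposition $(1\,3)=\B_1\B_2\B_1=\B_2\B_1\B_2$ keeps the end points and returns $\lambda$ to the middle. Its result is a path of the same kind,
\begin{equation}
q^1\ed{\beta}q^2\ed{\lambda}p^1\ed{\alpha}p^2 ,
\label{eq:out}
\end{equation}
and we define $R_\lambda(\alpha,\beta):(x,y)\mapsto(p,q)$. Reading $p^1$ from $\B_1\B_2\B_1$ and $q^2$ from $\B_2\B_1\B_2$, we find
\begin{equation}
\begin{aligned}
p&=\Big(\mu_{\alpha\beta}\big(\mu_{\alpha\lambda}(x^1,x^2,y^1),\,y^1,\,y^2\big)\,,\ y^2\Big),\\
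q&=\Big(x^1\,,\ \mu_{\alpha\beta}\big(x^1,\,x^2,\,\mu_{\lambda\beta}(x^2,y^1,y^2)\big)\Big).
\end{aligned}
\label{eq:R}
\end{equation}
Since $(1\,3)^2=1$, this map is birational and unitary.

Three arbitrary points $x,y,z$ of $Y$ form the path
\begin{equation}
x^1\ed{\alpha}x^2\ed{\lambda}y^1\ed{\beta}y^2\ed{\lambda}z^1\ed{\gamma}z^2 .
\label{eq:five}
\end{equation}
Here $\check R_1$ acts as $(1\,3)\in S_5$, which changes only $x^2$ and $y^1$. Similarly $\check R_2$ acts as $(3\,5)$, which changes only $y^2$ and $z^1$. The identity
\[
(1\,3)(3\,5)(1\,3)=(1\,5)=(3\,5)(1\,3)(3\,5)
\]
is therefore the braid relation for $\check R$, and \eqref{eq:YB} follows.

It remains to compare solutions. Let $\beta_1,\dots,\beta_m,\lambda$ be distinct. Let $f(n,t)$ be a generic solution of \eqref{eq:sys} on $\Z^m\times\Z$, where the last direction has parameter $\lambda$. Write $|n|=n_1+\dots+n_m$, and assign to the edge $(n,n+e_i)$ of $\Z^m$ the variable
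\begin{equation}
x_i(n)=\big(f(n,|n|)\,,\ f(n+e_i,|n|)\big).
\label{eq:var}
\end{equation}
A monotone path $\pi$ in $\Z^m$ lifts to a monotone path $\hat\pi$ through the points $(n,|n|)$, each step of $\pi$ being followed by a step in the last direction. The entries of the variables \eqref{eq:var} along $\pi$ are exactly the values of $f$ along $\hat\pi$, each taken once. The two paths around a plaquette lift to the paths \eqref{eq:in} and \eqref{eq:out} in one cube, followed by a common auxiliary edge. So \eqref{eq:var} is a generic solution of the lattice system of $R_\lambda$.

If $\pi$ is a Cauchy path, so is $\hat\pi$, and the two Cauchy problems have the same data. By Proposition \ref{prop:cauchy}, every generic solution of the lattice system of $R_\lambda$ comes from exactly one $f$. We have proved our main result.

\begin{thm}\label{thm:main}
Let \eqref{eq:sys} be any consistent system with $\ell$ fields, and let $\lambda\in\cP$.
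\begin{enumerate}
\item[(i)] Formulae \eqref{eq:R} define a unitary birational YB map $R_\lambda(\alpha,\beta)$ with $2\ell$ components.
\item[(ii)] For every $m$ and distinct $\beta_1,\dots,\beta_m,\lambda$, the substitution \eqref{eq:var} is a bijection from the generic solutions of \eqref{eq:sys} on $\Z^{m+1}$ to the generic solutions of the lattice system of $R_\lambda$ on $\Z^m$. Every value of $f$ is a rational function of finitely many YB variables.
\end{enumerate}
\end{thm}

\begin{rem}
The value $\beta=\lambda$ is allowed in (i). It gives $q^2=\mu_{\alpha\lambda}(x^1,x^2,y^1)$ and $p^1=\mu_{\alpha\lambda}(q^2,y^1,y^2)$. Thus the member $R_\lambda(\alpha,\lambda)$ of the family is the original two-dimensional system, written on two adjacent plaquettes.
\end{rem}

\begin{rem}\label{rem:braid}
The YB relation survives if the flips satisfy the braid relation and are merely invertible. On the path \eqref{eq:five} put $\check R_1=\B_2^{-1}\B_1\B_2$ and $\check R_2=\B_4^{-1}\B_3\B_4$. The map $\Phi=\B_3\B_2\B_4$ carries both auxiliary edges to the right end, and
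\[
\Phi\check R_1\Phi^{-1}=\B_3\B_1\B_3^{-1}=\B_1,\qquad
\Phi\check R_2\Phi^{-1}=\B_3\B_2\B_3\B_2^{-1}\B_3^{-1}=\B_2 .
\]
For distinct $\alpha,\beta,\gamma,\lambda$ this computation never exchanges two equal parameters, so it does not depend on our convention for $\mu_{\alpha\alpha}$. Both proofs also apply to everywhere defined maps on an arbitrary set $X$.
\end{rem}

\section{YB maps arising from particular equations}
\label{sec4}

\subsection{The discrete potential KdV equation}

Here $\mu_{\alpha\beta}(a,b,c)=b+(\alpha-\beta)/(a-c)$. With $\Delta=(x^1-y^1)(x^2-y^2)$, the map \eqref{eq:R} is
\[
p=\Big(y^1+\frac{(\alpha-\beta)(x^1-y^1)}{\Delta+\alpha-\lambda}\,,\ y^2\Big),\qquad
q=\Big(x^1\,,\ x^2+\frac{(\alpha-\beta)(x^2-y^2)}{\Delta+\beta-\lambda}\Big).
\]

\subsection{Hietarinta's equation}

The equation
\begin{equation}
\frac{f+e_2}{f+e_1}\cdot\frac{f_{(1,2)}+o_2}{f_{(1,2)}+o_1}
=\frac{f_{(1)}+e_2}{f_{(1)}+o_1}\cdot\frac{f_{(2)}+o_2}{f_{(2)}+e_1},
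\label{eq:H}
\end{equation}
with generic parameters $\beta_i=(e_i,o_i)\in\C^2$, is consistent \cite{H1}. It lacks the tetrahedron property: as a function of $f,f_{(1)},f_{(2)},f_{(3)}$, the value $f_{(1,2,3)}$ does depend on $f$. Theorem \ref{thm:main} applies with
\[
\mu_{\beta_1\beta_2}(a,b,c)=\frac{e_1T-o_2}{1-T},\qquad
T=\frac{(a+e_2)(b+o_1)(c+o_2)}{(a+e_1)(b+e_2)(c+o_1)} .
\]
We check that neither the symmetry method nor the lift of \cite{PT2} covers this example.

The logarithm of \eqref{eq:H} has the form $L_0(f)+L_1(f_{(1)})+L_2(f_{(2)})+L_3(f_{(1,2)})=0$, where
\[
L_0(f)=\log\frac{f+e_2}{f+e_1},\qquad L_1(f)=\log\frac{f+o_1}{f+e_2}.
\]
In the coordinates $L_i$ the equation is linear, so the generator of a point symmetry has affine components. Every site is the vertex $f$ of one plaquette and the vertex $f_{(1)}$ of another. Hence the component $\xi(f)\partial_f$ of the generator at that site satisfies
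\[
\xi=(c_0L_0+c_0')/L_0'=(c_1L_1+c_1')/L_1'
\]
with constants $c_i,c_i'$. The logarithmic singularities force $c_0=c_1=0$. Then $\xi=0$, because $L_0'$ and $L_1'$ are not proportional. So there is no Lie point symmetry.

The lift of \cite{PT2} is
\[
\check R\big((a,b),(c,d)\big)=\big((a,\mu_{\alpha\beta}(a,b,d)),\,(\mu_{\alpha\beta}(a,c,d),d)\big).
\]
Apply both sides of the braid relation to $(f,b),(f_{(1)},f_{(1,2)}),(u,f_{(1,2,3)})$, with $b$ and $u$ free. Comparing the first entries of the third pairs gives
\[
\mu_{\beta_1\beta_3}\big(f_{(2)},u,f_{(1,2,3)}\big)=
\mu_{\beta_1\beta_2}\big(f_{(3)},\,\mu_{\beta_2\beta_3}(f_{(1)},u,f_{(1,2,3)}),\,f_{(1,2,3)}\big).
\]
For a scalar equation solvable at every vertex, the right side involves $f_{(3)}$ and the left side does not. The identity is therefore impossible if $f_{(1)},f_{(2)},f_{(3)},f_{(1,2,3)}$ are independent. So this lift requires the tetrahedron property, and it fails for \eqref{eq:H}.

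\section{The lattice equation on an invariant subvariety}
\label{sec5}

The maps of \cite{PT2,KNPT} return the lattice equation when consecutive edges are constrained to share a vertex. We obtain this property in general, at the price of one passive field, by using an auxiliary path which goes one step forward and one step back.

Assume that the system is solvable at every vertex. On a plaquette with parameters $\alpha,\lambda$ in the directions $1,2$, write
\[
f_{(1,2)}=\nu_\alpha(f,f_{(1)},f_{(2)}),\qquad f=\omega_\alpha(f_{(1,2)},f_{(1)},f_{(2)}).
\]
For $x=(a,b,g)$ and $y=(c,d,h)$ in $X^3$, and distinct $\alpha,\beta,\lambda$, compute in turn
\begin{equation}
\begin{gathered}
\tilde g=\nu_\beta(c,d,g),\qquad w=\mu_{\lambda\beta}(b,g,\tilde g),\qquad b'=\mu_{\alpha\beta}(a,b,w),\\
g'=\mu_{\alpha\lambda}(b',w,\tilde g),\qquad c'=\omega_\alpha(\tilde g,d,g').
\end{gathered}
\label{eq:lift}
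\end{equation}

\begin{thm}\label{thm:lift}
For a consistent system solvable at every vertex, the map $(x,y)\mapsto(p,q)$ with $p=(c',d,h)$ and $q=(a,b',g')$ is a unitary birational YB map. It is defined at the generic point of the subvariety $b=c$, and there
\[
b'=c'=\mu_{\alpha\beta}(a,b,d),
\]
independently of $g$, $h$ and $\lambda$.
\end{thm}

\begin{proof}
Let $\bar\lambda$ label a $\lambda$-edge traversed backwards. The maps $\nu_\alpha$ and $\omega_\alpha$ define mutually inverse flips between paths with words $(\bar\lambda,\alpha)$ and $(\alpha,\bar\lambda)$.

These flips satisfy the braid relation for the labels $\bar\lambda,\alpha,\beta$. To see this, take a generic solution on a cube with parameters $\lambda,\alpha,\beta$ in the directions $1,2,3$. Its values generate a field of transcendence degree $4\ell$. Any path of three edges in three different directions, monotone or not, determines the other four values rationally. Its values are therefore generic. The six such paths from $f_{(1)}$ to $f_{(2,3)}$ carry the six orderings of $\bar\lambda,\alpha,\beta$, and the flips permute them. Both sides of the braid relation thus lead to the same path.

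Now regard a path $b\ed{\lambda}g\ed{\bar\lambda}c$ as a single edge $\Lambda$ which carries the extra value $g$. Its flip with an ordinary edge is a composite of two flips. The braid relation says that carrying an edge across the next two commutes with exchanging those two. It holds for $\bar\lambda$ and for $\lambda$, hence for the word $(\Lambda,\alpha,\beta)$. Since flips are involutions, it holds for every ordering of these labels. The argument of section \ref{sec3}, or that of Remark \ref{rem:braid}, now applies with $\Lambda$ in place of $\lambda$. The third entry of each YB variable is the extra value on the $\Lambda$-edge which follows it. Applying $\B_2\B_1\B_2$ to
\[
a\ed{\alpha}b\ed{\lambda}g\ed{\bar\lambda}c\ed{\beta}d
\]
gives the five steps \eqref{eq:lift} and leaves $h$ untouched. This proves the first assertion.

Finally let $c=b$, with $a,b,d,g$ generic. Then $(b,d,g,\tilde g)$ is a generic plaquette, so $w$ is defined and equals $d$. Hence $b'=\mu_{\alpha\beta}(a,b,d)$. The triple $(b',d,\tilde g)$ is generic, so $(b',d,g',\tilde g)$ is a generic plaquette too. Therefore $c'$ is defined and equals $b'$.
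\end{proof}

\section{Number of components and quadrirationality}
\label{sec6}

The map \eqref{eq:R} has $2\ell$ components and is not quadrirational. We show that both features are forced, even if the fields may depend on any finite number of neighbouring YB variables and any number of auxiliary edges is allowed.

Let $\cP$ be infinite, and fix $\lambda_1,\dots,\lambda_k\in\cP$ with $k\ge0$. Let $R$ be a unitary birational YB map on an irreducible variety $Y$. Consider chains $(x_j,\alpha_j)_{j\in\Z}$, where the $x_j\in Y$ are generic and the $\alpha_j$ are distinct elements of $\cP\setminus\{\lambda_1,\dots,\lambda_k\}$. We call $R$ a \emph{local YB form} of the system if, for some $r\geq1$, there are expressions
\[
f_{j,s}=F_s(x_{j-r+1},\dots,x_{j+r};\,\alpha_{j-r+1},\dots,\alpha_{j+r})\in X,\qquad 0\le s\le k,
\]
rational in the $x_i$, with the following properties.
\begin{enumerate}
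\item[(a)] The $f_{j,s}$ are generic data on the path
\[
\cdots\ed{\alpha_j}f_{j,0}\ed{\lambda_1}\cdots\ed{\lambda_k}f_{j,k}\ed{\alpha_{j+1}}f_{j+1,0}\ed{\lambda_1}\cdots .
\]
\item[(b)] The map $\check R_j$ induces on this path the transposition of the edges $\alpha_j$ and $\alpha_{j+1}$, as defined by the system in section \ref{sec2}.
\end{enumerate}
Condition (a) says that no initial data are lost, and (b) says that the two dynamics agree. The map $R_\lambda$ is a local YB form with $k=r=1$, $f_{j,0}=x_j^2$ and $f_{j,1}=x_{j+1}^1$.

\begin{thm}\label{thm:opt}
Let $R$ be a local YB form of a consistent system with $\ell\ge1$ fields.
\begin{enumerate}
\item[(i)] The maps $R(\alpha,\beta)$, $\alpha\ne\beta$, cannot all be quadrirational.
\item[(ii)] If the system is solvable at every vertex, then $k\ge1$ and $\dim Y\ge2\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
By (a), $f_{0,0}$ is not constant. Let $i_-$ and $i_+$ be the least and the greatest $i$ such that $f_{0,0}$ depends on $x_i$ for some choice of the parameters. Since $i_-\le i_+$, either $i_+\ge1$ or $i_-\le0$. The two cases are mirror images, with the roles of $p$ and $q$ exchanged. We assume $i=i_+\ge1$.

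(i) Choose parameters $\alpha'$ for which $f_{0,0}$ depends on $x_i$. Let $\alpha$ be obtained from $\alpha'$ by exchanging the entries $i$ and $i+1$. By (b), $\check R_i$ changes only the values $f_{i,s}$, so it preserves $f_{0,0}$. Omitting the arguments beyond the $i$-th, on which $F_0$ does not depend, we get
\[
F_0\big(\dots,x_{i-1},q(x_i,x_{i+1});\alpha'\big)=F_0(\dots,x_{i-1},x_i;\alpha).
\]
The right side is free of $x_{i+1}$. If $q(x_i,\cdot)$ were birational, the left side would depend on $x_{i+1}$.

(ii) Suppose $k=0$, and write $f_j=f_{j,0}$. The map $\check R_0$ involves only $x_0$ and $x_1$, and $i\ge1$. So the new value $f_0'$ which it produces depends only on the $x_t$ with $t\le i$. The same is true of $f_{-1}$ and $f_0$. By (a) and (b), the values $f_{-1},f_0,f_0',f_1$ form a generic plaquette, so $f_1$ is a rational function of the other three. Hence $f_1$ is free of $x_{i+1}$ for every choice of parameters. After a shift of the index this contradicts the definition of $i$. Thus $k\ge1$.

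The values $f_{j,s}$ with $1\le j\le N$ have $N(k+1)\ell$ algebraically independent components. They are functions of $N+2r-1$ points of $Y$. Letting $N\to\infty$ gives $\dim Y\ge(k+1)\ell\ge2\ell$.
\end{proof}

\begin{rem}
Part (i) applies to every infinite subset of the parameters. So if $R$ depends rationally on parameters in an irreducible variety, its generic member is not quadrirational. This does not conflict with \cite{KNPT}, where the equation is recovered only under a constraint, nor with the quadrirational maps of \cite{PTV}, whose variables determine the fields only up to a symmetry. The hypothesis in (ii) is needed: for systems of the Adler--Yamilov shape, the construction of \cite{PT2} is a local YB form with $k=0$ and $\dim Y=\ell=2$.
\end{rem}

\section{Scalar edge variables for the ABS equations}
\label{sec7}

One might still hope for a map with $\ell$ components which, as in the symmetry method, is allowed to forget a constant of integration. For a scalar equation write $(x,y,z,w)=(f,f_{(1)},f_{(2)},f_{(1,2)})$, with parameters $\alpha,\beta$. An \emph{edge reduction} is a pair of rational functions $I_\alpha,I_\beta$, each depending on both of its arguments, such that on solutions $I_\beta(x,z)$ and $I_\alpha(z,w)$ are algebraic functions of $I_\alpha(x,y)$ and $I_\beta(y,w)$.

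All ABS equations other than $Q2$, $Q3_{\delta\ne0}$ and $Q4$ have a point symmetry and a corresponding edge reduction, with $I$ equal to $y\pm x$, $xy$ or $y/x$; see \cite{PTV,KNPT}. The three exceptions have no point symmetry, but this alone does not exclude other choices of $I$.

\begin{thm}\label{thm:Q}
For generic $\alpha,\beta$, the equations $Q2$, $Q3_{\delta\ne0}$ and $Q4$ have no edge reduction.
\end{thm}

We first collect the facts which the proof uses. With $(a,b,c)=(\alpha,\beta,\alpha-\beta)$, equation $Q2$ is
\[
Q=a(x-z)(y-w)-b(x-y)(z-w)+abc\,(x+y+z+w-a^2+ab-b^2)=0 .
\]
With $(a,b,c)=({\rm sn}\,\alpha,{\rm sn}\,\beta,{\rm sn}(\alpha-\beta))$ and modulus $\kappa$, $\kappa^2\ne1$, the equation
\[
Q=a(xy+zw)-b(xz+yw)-c(xw+yz)+abc\,(1+\kappa^2xyzw)=0
\]
is $Q4$ in Jacobi form \cite{H2} if $\kappa\ne0$. For $\kappa=0$ it is $Q3_{\delta\neq0}$, up to scaling. In both cases
\begin{equation}
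Q(x,y,z,w;\alpha,\beta)=Q(y,x,w,z;\alpha,\beta)=-Q(x,z,y,w;\beta,\alpha).
\label{eq:D4}
\end{equation}
Write $Q=K_0+K_1z+K_2w+K_3zw$. For $Q2$ the coefficients $K_0,\dots,K_3$ are
\[
axy+abc(x+y-a^2+ab-b^2),\quad abc-bx-cy,\quad abc-cx-by,\quad a,
\]
and for the other two equations they are
\[
a(xy+bc),\quad -bx-cy,\quad -cx-by,\quad a(1+\kappa^2bc\,xy).
\]
For generic parameters they form a basis of the span of $1,x,y,xy$, so their ratios determine $(x,y)$. Moreover $K_0K_3-K_1K_2=bc\,h_\alpha(x,y)$, where respectively
\begin{align*}
h_\alpha&=2\alpha^2(x+y)-(x-y)^2-\alpha^4,\\
h_\alpha&={\rm sn}^2\alpha\,(1+\kappa^2x^2y^2)-x^2-y^2+2\,{\rm cn}\,\alpha\,{\rm dn}\,\alpha\;xy .
\end{align*}
The curve $\Gamma_\alpha=\{h_\alpha=0\}$ is parametrized by $(s(t),s(t+\alpha))$, with $s(t)=t^2$ or $s(t)={\rm sn}\,t$. In the second case this is Euler's addition theorem, which at $t=-\beta$ also gives the coefficient of $xy$ in the determinant above. The parametrized curve has degree two over each axis, so $h_\alpha$ is irreducible. By \eqref{eq:D4}, the corresponding determinants for the edges $(x,z)$ and $(y,w)$ are nonzero constant multiples of $h_\beta$.

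\begin{proof}[Proof of Theorem \ref{thm:Q}]
Suppose that an edge reduction exists. The function field of $Q=0$ is $\C(x,y,z)=\C(x,y,w)$. It has a nonzero derivation $D$ which annihilates $I_\alpha(x,y)$ and $I_\beta(y,w)$, and hence all four edge variables. Put $\sigma_\gamma=-\partial_1I_\gamma/\partial_2I_\gamma\ne0$ for $\gamma=\alpha,\beta$. Then $Dy=\sigma_\alpha(x,y)Dx$, and similarly on the other edges. So none of $Dx,Dy,Dz,Dw$ vanishes, and
\begin{equation}
\sigma_\alpha(x,y)\,\sigma_\beta(y,w)=\sigma_\beta(x,z)\,\sigma_\alpha(z,w).
\label{eq:flat}
\end{equation}

\emph{Step 1: the variables separate in $\sigma_\gamma$.} Let $\Gamma$ be an irreducible curve in the $(x,y)$-plane on which neither coordinate is constant. Let $v_\Gamma$ be the order of vanishing along $\Gamma\times\C$, a valuation of $\C(x,y,z)$ with residue field $\C(\Gamma)(z)$.

If $\Gamma\ne\Gamma_\alpha$, the residue of $w=-(K_0+K_1z)/(K_2+K_3z)$ is an invertible M\"obius function of $z$. It varies along $\Gamma$, because the ratios of the $K_i$ determine $(x,y)$. So it does not lie in $\C(z)$, which is algebraically closed in $\C(\Gamma)(z)$. The residues of each of the pairs $(y,w)$, $(x,z)$, $(z,w)$ are therefore algebraically independent. The last three factors in \eqref{eq:flat} have valuation zero, and so $\sigma_\alpha$ has neither a zero nor a pole along $\Gamma$. By \eqref{eq:D4}, the same holds for $\sigma_\beta$ along such curves other than $\Gamma_\beta$.

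Let $m_\gamma$ be the order of $\sigma_\gamma$ along $\Gamma_\gamma$. Over $\C(\Gamma_\alpha)$ we have $Q=K_3(z-z_0)(w-w_0)$ with $z_0,w_0\in\C(\Gamma_\alpha)$. For $v=v_{\Gamma_\alpha}$ the residue of $w$ is $w_0$. The polynomial $Q(\cdot,y,\cdot,w_0)$ vanishes identically when its first argument is $x$. Its determinant is thus zero, that is, $h_\beta(y,w_0)=0$. As $y$ is not constant, $(y,w_0)$ is a generic point of $\Gamma_\beta$, and in particular $w_0$ is not constant. Applying $v$ to \eqref{eq:flat} gives
\[
m_\alpha+e\,m_\beta=0,\qquad e=v\big(h_\beta(y,w)\big)>0 .
\]
Let $v'$ be the order along $\Gamma_\alpha\times\C$ in the coordinates $(x,y,w)$. Now $z$ has residue $z_0$, and in the same way $(x,z_0)$ is a generic point of $\Gamma_\beta$. Applying $v'$ to \eqref{eq:flat} gives $m_\alpha=e'm_\beta$ with $e'>0$. Hence $m_\alpha=m_\beta=0$.

All zeros and poles of $\sigma_\gamma$ thus lie on lines parallel to the axes. This means that $\sigma_\gamma(x,y)=\varphi_\gamma(y)/\psi_\gamma(x)$ with rational $\varphi_\gamma,\psi_\gamma$.

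\emph{Step 2: the variables separate in $D$.} Relation \eqref{eq:flat} becomes
\[
\frac{\psi_\beta}{\psi_\alpha}(x)\;\frac{\varphi_\alpha}{\psi_\beta}(y)\;
\frac{\psi_\alpha}{\varphi_\beta}(z)\;\frac{\varphi_\beta}{\varphi_\alpha}(w)=1 .
\]
Taking residues for $v$ shows that the third factor is constant, and taking residues for $v'$ shows that the fourth is. The first two are then constant as well. Rescale $D$ so that $Dx=\psi_\alpha(x)$. We obtain
\[
Dx=\xi_0(x),\quad Dy=\xi_1(y),\quad Dz=\xi_2(z),\quad Dw=\xi_3(w)
\]
with nonzero rational functions $\xi_i$.

\emph{Step 3: $D$ is tangent to $\Gamma_\alpha$.} In the coordinates $(x,y,z)$ we have $\partial_zw=bc\,h_\alpha/(K_2+K_3z)^2$. We also have $D(\partial_zw)=(\xi_3'(w)-\xi_2'(z))\,\partial_zw$, since $[D,\partial_z]=-\xi_2'(z)\partial_z$. Therefore
\[
\frac{Dh_\alpha}{h_\alpha}=\xi_3'(w)-\xi_2'(z)+2\,\frac{D(K_2+K_3z)}{K_2+K_3z}.
\]
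The residues of $x,y,z,w$ for $v$ are nonconstant, and that of $K_2+K_3z$ is nonzero. So the right side has nonnegative valuation, and $Dh_\alpha$ vanishes on $\Gamma_\alpha$.

\emph{Step 4: the contradiction.} By Step 3, $\xi_0\partial_x+\xi_1\partial_y$ restricts to a vector field $\theta(t)\partial_t$ on $\Gamma_\alpha$, where
\[
\theta(t)=\frac{\xi_0(s(t))}{s'(t)}=\frac{\xi_1(s(t+\alpha))}{s'(t+\alpha)} .
\]
There is a constant $\tau$ with $s(\tau-t)=s(t)$. The two expressions give $\theta(\tau-t)=-\theta(t)$ and $\theta(\tau-2\alpha-t)=-\theta(t)$, so $\theta$ has period $2\alpha$. But $\theta$ is rational in $t$, rational in $e^{it}$, or elliptic with the periods of $s$. For generic $\alpha$, translation by $2\alpha$ has infinite order modulo the periods of $s$, and so $\theta$ is constant. Since $\theta(\tau-t)=-\theta(t)$, it is zero. This contradicts $\xi_0\ne0$.
\end{proof}

\section{Conclusions and perspectives}
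\label{sec8}

A consistent system needs no symmetry in order to be written as a YB map. One auxiliary direction and $2\ell$ components always suffice. For systems solvable at every vertex, both are necessary among local YB forms. What a symmetry group provides is a smaller map, obtained by discarding information, and on the ABS list an edge reduction exists exactly when a point symmetry does.

Two questions about the lift of section \ref{sec5} are left open. We do not know whether its passive field can always be removed, as it is for the ABS equations in \cite{PT2}. Nor do we know whether every system solvable at every vertex arises from a quadrirational map under a constraint, as in \cite{KNPT}. Theorem \ref{thm:opt} does not exclude this. We have also not treated systems with additional equations on the edges, such as the three-field Boussinesq system. There, two generic values cannot be joined by a single auxiliary edge, and longer auxiliary paths would be needed.

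Finally, suppose that $L(f,f_{(1)};\alpha)$ is a Lax matrix of the system, so that its ordered product along a path is unchanged by flips. Then the map \eqref{eq:R} satisfies
\[
L(y;\beta)\,L(x^2,y^1;\lambda)\,L(x;\alpha)=L(p;\alpha)\,L(q^2,p^1;\lambda)\,L(q;\beta).
\]
The middle factor couples neighbouring variables. The Poisson geometry of such refactorizations, and of the associated transfer maps \cite{V}, remains to be worked out.

\end{document}
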